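# Decomposable cones over closed manifolds: a proof by one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky, Cortés, Galaev and Leistner proved that the cone over a compact complete pseudo-Riemannian manifold is flat if its holonomy group is decomposable. We give a self-contained one-page proof that does not need completeness. One second-derivative test, applied first to the radial vector field and then to the curvature, shows that the cone is Riemannian and then that it is flat. Gallot's Riemannian theorem, which the shortest earlier proofs quote, is not used. The same identities also give short proofs of the structure theorems for decomposable cones over noncompact manifolds.

## 1. The theorem and its earlier proofs

Manifolds are smooth, connected and without boundary. The *cone* over a pseudo-Riemannian manifold $(M,g)$ is
$$C=\mathbb R_{>0}\times M,\qquad \langle\cdot,\cdot\rangle=dr^2+r^2g .$$
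It is *decomposable* if its holonomy group preserves a nonzero proper nondegenerate subspace. Equivalently, $TC=V_1\oplus V_2$ for two nonzero, orthogonal, nondegenerate parallel distributions.

**Theorem 1.** *Let $(M,g)$ be a compact pseudo-Riemannian manifold of dimension at least $2$, of any signature, with decomposable cone. Then the cone is flat, and $g$ is positive definite of constant curvature $1$.*

### Previous results

- Gallot [G] proved that a decomposable cone over a complete Riemannian manifold is flat. Tanno [T] independently proved the corresponding rigidity theorem for a third-order equation on $M$.
- Alekseevsky, Cortés, Galaev and Leistner [ACGL, Theorem 6.1] proved flatness and constant curvature $1$ when $M$ is compact and complete, in any signature. They follow Gallot's method. After a local analysis of the splitting, they solve the geodesic equation of the cone and show that almost every leaf reaches a point where it is orthogonal to the radial direction. A Jacobi field argument then gives flatness of the leaves.
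- Matveev [Ma] showed by a short argument that, under those hypotheses, $g$ must be positive definite. Mounoud [Mo1] removed the completeness assumption from the flatness theorem.
- Matveev and Mounoud [MM, Proposition 4.1] proved Theorem 1 as stated. Theirs is the simplest proof I know. It shows that $g$ is positive definite and then quotes the Gallot–Tanno theorem for flatness.

The compact Riemannian case also follows from the more general theorems of Belgun and Moroianu [BM] and of Kourganoff [K] on similarity structures. Ornea and Verbitsky [OV, Theorem 5.18] sketch a proof of Gallot's theorem through the metric completion of the cone. See [L] for a survey.

### What is new

The statements in this paper are known. The contribution is the proof, which obtains both positivity and flatness from one elementary lemma.

The lemma says that a homogeneous function which is positive somewhere and constant along a parallel distribution determines the sign of the metric on that distribution. The sign is that of the degree of homogeneity. The radial field supplies such functions of degree $2$. Nonzero curvature would supply one of degree $-4$, which is a contradiction.

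The first application is in substance the positivity argument of [MM]. The second takes three lines and replaces the whole of Gallot's argument. The proof never solves a differential equation, extends a geodesic or passes to a dense subset, and it uses neither Jacobi fields nor a splitting theorem. The squared norms of the two curvature components also appear in work of Matveev and Nikolayevsky [MN] on compact quotients by homotheties.

Section 2 is the entire proof of Theorem 1. Section 3 is a supplement on the other results of [ACGL] about decomposable cones.

## 2. Proof of Theorem 1

Let $\nabla$ and $R$ be the Levi-Civita connection and curvature of $C$, and let $D$ and $R^g$ be those of $g$. Put $\xi=r\partial_r$, so that $\langle\xi,\xi\rangle=r^2$. For vector fields $X,Y,Z$ on $M$, the standard formulas for a cone are
$$\nabla\xi=\mathrm{Id},\qquad \nabla_XY=D_XY-g(X,Y)\xi,\qquad R(X,Y)Z=R^g(X,Y)Z-(X\wedge Y)Z, \tag{1}$$
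where $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. In particular, if $C$ is flat then $g$ has constant curvature $1$.

### The maximum principle

**Lemma.** *Let $M$ be compact, let $V$ be a parallel distribution on $C$, and let $k\neq0$ be a real number. Suppose that a smooth function $f$ on $C$ is positive somewhere and satisfies*
$$\xi f=kf,\qquad df|_V=0 .$$
*Then $k\langle v,v\rangle\ge0$ for all $v\in V$.*

*Proof.* The function $f/r^k$ does not depend on $r$, so it attains a positive maximum at some $p\in C$. Let $v\in V_p$, and let $\gamma$ be the geodesic with $\gamma'(0)=v$, defined for small $t$. Its velocity stays in $V$, so $f\circ\gamma$ is a positive constant. Hence $r^k$, and therefore also $kr^2$, has a minimum along $\gamma$ at $t=0$.

Since $\nabla\xi=\mathrm{Id}$, along $\gamma$ we have
$$(r^2)'=2\langle\xi,\gamma'\rangle,\qquad (r^2)''=2\langle v,v\rangle .$$
Thus $k\langle v,v\rangle\ge0$ on $V_p$. Parallel transport carries this inequality to every point. ∎

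### Two homogeneous objects

Let $P_i$ be the orthogonal projection onto $V_i$. It is parallel. Throughout, $\{i,j\}=\{1,2\}$.

*The radial field.* Put $\xi_i=P_i\xi$ and $q_i=\langle\xi_i,\xi_i\rangle$. Then $\nabla\xi_i=P_i$, so $dq_i=2\langle\xi_i,\cdot\rangle$. Therefore
$$q_1+q_2=r^2,\qquad \xi q_i=2q_i,\qquad dq_i|_{V_j}=0. \tag{2}$$

*The curvature.* Put $R_i(X,Y)=R(P_iX,P_iY)$. Then
$$R_1+R_2=R,\qquad \nabla_\xi R_i=-2R_i,\qquad \nabla_vR_i=0\quad(v\in V_j). \tag{3}$$

These are the usual rules for curvature under products and scaling. Here is a direct check. Every curvature operator preserves $V_1$ and $V_2$, so pair symmetry gives $R(V_1,V_2)=0$. This proves the first identity. Because the $P_i$ are parallel, it also gives $(\nabla_X R)(V_1,V_2)=0$ for all $X$. Now use the second Bianchi identity
$$(\nabla_vR)(X,Y)=(\nabla_XR)(v,Y)-(\nabla_YR)(v,X).$$
For $v\in V_j$ and $X,Y\in V_i$ the right side vanishes, which proves the third identity.

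Next, $\nabla\xi=\mathrm{Id}$ gives $R(\cdot,\cdot)\xi=0$, hence $R(\xi,\cdot)=0$ by pair symmetry. Differentiating gives $(\nabla_XR)(\xi,Y)=-R(X,Y)$. The Bianchi identity with $v=\xi$ now reads $\nabla_\xi R=-2R$, which proves the second identity.

### Step 1: the cone is Riemannian

Since $q_1+q_2>0$, we may assume that $q_1$ is positive somewhere. By (2), the Lemma applies with $f=q_1$, $k=2$ and $V=V_2$. So $V_2$ is positive semidefinite. Being nondegenerate, it is positive definite.

The field $\xi_2$ is not identically zero, because $\nabla\xi_2=P_2\ne0$. Hence $q_2$ is positive somewhere, and the same argument shows that $V_1$ is positive definite.

### Step 2: the cone is flat

Suppose that $R_i$ is not identically zero. By Step 1, $f=|R_i|^2$ is positive somewhere. By (3), $\xi f=-4f$ and $df|_{V_j}=0$. The Lemma gives $\langle v,v\rangle\le0$ on $V_j\neq0$, contradicting Step 1.

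Hence $R=R_1+R_2=0$. By Step 1 and (1), $g$ is positive definite of constant curvature $1$. ∎

**Corollary** ([ACGL], there with completeness). *The cone over a compact simply connected indefinite manifold has indecomposable holonomy algebra.*

Indeed, the cone is simply connected. Its holonomy group is therefore connected and has the same invariant subspaces as its Lie algebra.

## 3. Supplement: noncompact bases

Identities (1)–(3) do not use compactness. We now derive the structure theorems of [ACGL] from them. The only further input is the local de Rham–Wu theorem [W]: two complementary, orthogonal, nondegenerate parallel distributions are locally tangent to the factors of a metric product.

Identify $M$ with $\{r=1\}$. The Hessian of $q_i$ on $C$ is $2\langle P_i\cdot,\cdot\rangle$, which is nowhere zero. So $q_i$ cannot vanish on a nonempty open subset of $C$. By homogeneity,
$$U=\{x\in M: q_1(x)q_2(x)\ne0\}$$
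is open and dense in $M$.

**Theorem 2** ([ACGL, Theorems 4.1 and 4.2]). *Suppose that the holonomy algebra of $C$ preserves a nonzero proper nondegenerate subspace. Then the holonomy algebra of $g$ is the full algebra $\mathfrak{so}(T_xM)$. Every point of an open dense subset of $M$ has a neighbourhood $(a,b)\times N_1\times N_2$ on which*
$$g=ds^2+\cos^2(s)\,g_1+\sin^2(s)\,g_2\qquad\text{or}\qquad g=-ds^2+\cosh^2(s)\,g_1+\sinh^2(s)\,g_2, \tag{4}$$
*where $g_i$ is a metric on $N_i$. Over this neighbourhood the cone is locally the product $(dr_1^2+r_1^2g_1)+(\pm dr_2^2+r_2^2g_2)$, with the respective sign.*

*Proof.* The conclusions descend from the universal cover, so we may assume that $C$ is decomposable. Fix $x\in U$.

The vector $Z=q_2\xi_1-q_1\xi_2$ at $x$ is orthogonal to $\xi$, hence tangent to $M$, and $g(Z,Z)=q_1q_2\neq0$. Since $\nabla\xi_i$ is parallel, $R(\cdot,\cdot)\xi_i=0$, and so $R(Z,\cdot)=0$. By (1), the holonomy algebra of $g$ contains $R^g(Z,Y)=Z\wedge Y$ for every $Y\in T_xM$. For $Y,Y'\perp Z$ it also contains
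$$[Z\wedge Y,Z\wedge Y']=-g(Z,Z)\,Y\wedge Y'.$$
These elements span $\mathfrak{so}(T_xM)$.

Near $x$, write $C=C_1\times C_2$ with factors tangent to $V_1,V_2$. The field $\xi_i$ is parallel along $V_j$, so it is a vector field on $C_i$, where it satisfies $\nabla\xi_i=\mathrm{Id}$. Write $q_i=\varepsilon_ir_i^2$ with $\varepsilon_i=\pm1$ and $r_i>0$.

The non-null field $\xi_i$ is orthogonal to the level sets of $r_i$. Its flow multiplies $r_i$ by $e^t$ and the metric of $C_i$ by $e^{2t}$. Flowing out a small piece $N_i$ of a level set therefore puts this metric in the form
$$\varepsilon_i\,dr_i^2+r_i^2g_i,\qquad\text{with }\ \xi_i=r_i\partial_{r_i}.$$
Number the factors so that $\varepsilon_1=1$. Then $M$ is given by $r_1^2+\varepsilon_2r_2^2=1$. Substituting $(r_1,r_2)=(\cos s,\sin s)$ or $(\cosh s,\sinh s)$ gives (4). ∎

**Theorem 3** ([G]; [ACGL, Theorem 7.1]). *Let $(M,g)$ be geodesically complete, of dimension at least $2$, with decomposable cone. If $g$ is positive definite, the cone is flat. In any signature, $M$ has an open dense subset each of whose components is of one of two types:*

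1. *It has constant curvature $1$.*
2. *It is $\mathbb R_{>0}\times N_1\times N_2$ with the second metric in (4), where $g_2$ has constant curvature $-1$ or $\dim N_2\le1$. Its cone is the region $\{r_1>r_2\}$ in the product of the cones $dr_1^2+r_1^2g_1$ and $-dr_2^2+r_2^2g_2$.*

If only the holonomy algebra is decomposable, the theorem applies to the universal cover. The proof in [ACGL] also begins by passing to that cover. Mounoud [Mo2] gives a finer global classification.

We keep Gallot's idea of travelling to a zero of $\xi_i$. A parallel tensor along a geodesic of $M$ replaces the cone geodesics and the Jacobi fields.

*Proof.* Fix $x\in U$ and number the factors so that $q_1(x)>0$. Let $\varepsilon$ be the sign of $q_2(x)$, and put
$$(a_1,a_2)=(\cos,\sin)\ \text{ if }\varepsilon=1,\qquad (a_1,a_2)=(\cosh,\sinh)\ \text{ if }\varepsilon=-1 .$$
At $x$, put $e_i=\xi_i/\sqrt{|q_i|}$ and choose $s_0>0$ with $a_i(s_0)=\sqrt{|q_i|}$ for $i=1,2$.

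The vector $a_1'(s_0)e_1+a_2'(s_0)e_2$ is orthogonal to $\xi$ and has square $\varepsilon$. Let $c:\mathbb R\to M$ be the $g$-geodesic with this velocity at $c(s_0)=x$. Extend $e_i$ along $c$ by $\nabla$-parallel transport, so that $e_i$ stays in $V_i$.

By (1), $\nabla_{c'}\xi=c'$ and $\nabla_{c'}c'=-\varepsilon\xi$. Thus $\xi$ and $a_1e_1+a_2e_2$ both solve $\nabla_{c'}\nabla_{c'}Y=-\varepsilon Y$, with the same initial data. Hence along all of $c$,
$$\xi_i=a_ie_i,\qquad c'=a_1'e_1+a_2'e_2 . \tag{5}$$
By (3), $\nabla_{e_j}R_i=0$ and $\nabla_{\xi_i}R_i=-2R_i$. Therefore
$$\nabla_{c'}(a_i^2R_i)=a_ia_i'\,\bigl(2R_i+\nabla_{\xi_i}R_i\bigr)=0 .$$
If $a_i$ has a zero, this parallel tensor vanishes identically, and so $R_i(x)=0$. Thus $R_2(x)=0$ in both cases, and $R_1(x)=0$ as well if $\varepsilon=1$.

In particular, $g$ has constant curvature $1$ on $\{q_1>0,\ q_2>0\}$. If $g$ is positive definite, this is the dense set $U$, and the cone is flat.

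It remains to describe $\Omega=\{q_2<0\}\subset M$, since the set $\{q_1<0\}$ is symmetric. On $\Omega$ define $s>0$ by $q_1=\cosh^2s$, and put
$$S=\tanh(s)\,\xi_1+\coth(s)\,\xi_2 .$$
By (5), the integral curves of $S$ are the curves $c|_{(0,\infty)}$, and $s(c(t))=t$. So the flow of $S$ identifies $\Omega$ with $\mathbb R_{>0}\times N$, where $N$ is the possibly disconnected level set $\{s=1\}$.

In the charts of Theorem 2 we have $S=\partial_s$ and
$$g_i=r_i^{-2}\bigl(\langle P_i\cdot,\cdot\rangle-\varepsilon_i\,dr_i^2\bigr)\big|_{TM}.$$
This formula defines $g_i$ on all of $\Omega$. The charts show that $g_i(S,\cdot)=0$ and that the flow of $S$ preserves $g_i$. Hence $g_1$ and $g_2$ are pulled back from $N$, and the second formula in (4) holds on all of $\mathbb R_{>0}\times N$.

The same charts give each point of $N$ arbitrarily small connected open neighbourhoods $N_1\times N_2$ in which $g_i$ is a metric on $N_i$. A maximal disjoint family of these has dense union in $N$. The corresponding sets $\mathbb R_{>0}\times N_1\times N_2$ are the required components in $\Omega$.

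Since $R_2=0$ there, the metric $-dr_2^2+r_2^2g_2$ is flat. Applying (1) to the cone over $-g_2$ shows that $g_2$ has constant curvature $-1$ or $\dim N_2\le1$. Finally, $(r_1,r_2)=(r\cosh s,r\sinh s)$ identifies the cone over such a component with $\{r_1>r_2\}$. ∎
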